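# The exact asymptotic outage probability of static half-duplex relay networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ksairi, Ciblat, Bianchi and Hachem computed the outage gain of their DoQF protocol for one half-duplex relay at a fixed rate. They also showed that it has optimal diversity for multiplexing gains $r\le 1/4$. We determine the smallest error probability over all static half-duplex codes up to a factor $1+o(1)$, for any number of relays and any scaling of the rate for which the direct link's outage probability vanishes. For one relay, unit Rayleigh links and rate $r\log\rho$ with $0<r<1$, the answer is
$$4\min(r,1-r)\,\rho^{-2(1-r)}\log\rho .$$
With two or more relays the logarithm disappears. At every fixed rate, the optimal outage gain is strictly smaller than that of DoQF.

## 1. Previous results

- **Fixed rate.** For one relay, [1] shows that DoQF attains the cut-set outage gain $\lim\rho^2P_{\rm out}$ evaluated at constant source power. It leaves several relays open. Outage gains of particular multi-relay protocols are optimized in [2].
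- **Growing rate.** Pawar, Avestimehr and Tse [3] obtained the optimal exponent $(N+1)(1-r)$ for $N$ non-interfering half-duplex relays. The constant-gap capacity approximations [4, 5] lose a constant factor in outage probability, so they do not give the leading term.
- **Finite SNR.** Optimized quantizers and decode/quantize hybrids are studied in [6–9]. To my knowledge, no converse matching their leading term is known at positive multiplexing gain.
- **Vanishing rate.** Avestimehr and Tse [10] found the low-SNR outage capacity of a frequency-division relay model, using bursty transmission.

Theorem 1(a,b) below is the main new result. It gives the leading term, with a converse over all static codes, for every $N$ and every multiplexing gain $r<1$.

## 2. Model and results

Logarithms are natural. The source is node $0$, the relays form $[N]=\{1,\dots,N\}$, and the destination is $d$. Put $m=N+1$.

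The coefficients $H_{ij}$ are independent and constant over a codeword. Write $G_{ij}=|H_{ij}|^2$. Each coefficient leaving $0$ or entering $d$ has a bounded density on $\mathbb C$ that is continuous and positive at zero. Then $G_{ij}$ has a bounded density with a limit $c_{ij}>0$ at zero. This assumption is slightly stronger than that of [1] and covers Rayleigh and Rice fading. Put
$$c_s=c_{0d}\prod_{j=1}^Nc_{0j},\qquad c_d=\prod_{i=0}^Nc_{id}.$$
Relay-to-relay coefficients have arbitrary laws. In statements where the rate stays bounded, we assume they are almost surely nonzero.

A **static code** of length $n$ has $\lceil e^{nR}\rceil$ equiprobable messages. The set $S_k\subseteq[N]$ of relays listening at time $k$ is fixed in advance, and
$$Y_{jk}=\sum_{i\notin S_k}H_{ij}X_{ik}+Z_{jk},\qquad j\in S_k\cup\{d\}.$$
The noises are independent $\mathcal{CN}(0,1)$. Sums over $i\notin S$ always include $i=0$.

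The source knows only the message. Each relay knows its past outputs and its incoming coefficients. The destination knows all coefficients, as the DoQF decoder also requires. As in [1], the expected total energy is at most $n\rho$. Let $P^*(\rho,R)$ be the limsup, as $n\to\infty$, of the least error probability averaged over the fading.

A **design** $D$ consists of a probability vector $(t_S)_{S\subseteq[N]}$ and powers $p_{S,i}\ge0$, $i\notin S$, whose total $\sum_St_S\sum_ip_{S,i}$ is at most $1$. For $0\le\varepsilon<1$ and $g=(g_0,\dots,g_N)\in\mathbb R_+^m$, define
$$F^s(g)=\sum_St_S\log\Big(\varepsilon+p_{S,0}\big(g_0+\sum_{j\in S}g_j\big)\Big),\qquad
F^d(g)=\sum_St_S\log\Big(\varepsilon+\sum_{i\notin S}p_{S,i}g_i\Big),$$
omitting terms with $t_S=0$. Set
$$\Psi(D,\varepsilon)=c_s\operatorname{vol}\{F^s\le0\}+c_d\operatorname{vol}\{F^d\le0\}.$$
With $\varphi(\theta)=\int_0^1e^{\theta s}ds$, the three constants we need are
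$$\kappa_N(\varepsilon)=\inf_D\Psi(D,\varepsilon),\qquad
\kappa_{\log}=\min_{\theta\in\mathbb R}\Big(\sqrt{c_s\varphi(-\theta)}+\sqrt{c_d\varphi(\theta)}\Big)^2,$$
$$\kappa^\circ=\frac1{m!}\min_{0<a<1}\Big(\frac{c_s}{a^m}+\frac{c_dN^N}{a(1-a)^N}\Big).$$

**Theorem 1.** Let $(\rho,R)$ run through any sequence with $(e^R-1)/\rho\to0$ and $R\to R_\infty\in[0,\infty]$. Put $x=e^R/\rho$.

**(a)** If $0<R_\infty<\infty$, or if $R_\infty=\infty$ and $N\ge2$, then
$$P^*\sim\kappa_N(e^{-R_\infty})\,x^{N+1},$$
and the constant is positive and finite.

**(b)** If $R_\infty=\infty$ and $N=1$, then
$$P^*\sim\kappa_{\log}\,\min(R,\log\rho-R)\,x^2 .$$

**(c)** If $R_\infty=0$, then $P^*\sim\kappa^\circ(R/\rho)^{N+1}$.

Part (c) is the analogue of [10] in this model and is included for completeness. If $c_s=c_d=1$, then $\kappa_{\log}=4$, because $\varphi(\theta)\varphi(-\theta)\ge1$. This gives the formula in the abstract.

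At bounded rates we can also remove the restriction to static schedules.

**Theorem 2.** Along the same sequences, the optimal error probability with strictly causal full-duplex relays is asymptotic to $\kappa^\circ((e^R-1)/\rho)^{N+1}$. If $R_\infty<\infty$, half-duplex relays with channel-dependent schedules attain this value.

**Corollary 3.** Let $N=1$ and fix $R>0$. Take any DoQF parameters $t_0\in(0,1)$ and $\alpha_0,\alpha_1>0$ with $\alpha_0+(1-t_0)\alpha_1\le1$. Some static protocol with the same slots, and no more average power at either node, satisfies
$$\limsup_{\rho\to\infty}\rho^2P_{\rm error}<\xi_{\rm DoQF}(t_0,\alpha_0,\alpha_1).$$
Moreover, the optimal gain $e^{2R}\kappa_1(e^{-R})$ is strictly below the optimized DoQF gain.

Thus the lower bound in [1, Theorem 1] does not hold for the whole class defined there. That class constrains the source's average power, whereas the proof takes its power to be equal in the two slots.

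The only external coding theorem used below is noisy network coding [5], stated in Section 4.

## 3. A converse for all static codes

We start with a change-of-measure argument of the standard information-spectrum type [11].

**Lemma 4.** Let $W$ be uniform on at least $e^{nR}$ values. Let $U=\mu+Z\in\mathbb C^n$, where $Z\sim\mathcal{CN}(0,I)$ is independent of $(W,\mu)$. Partition the times into at most $2^N$ fixed classes of sizes $nt_S$. Let $\beta_S$ be the average of $|\mu_k|^2$ over class $S$, and put $\mathcal C(\mu)=\sum_St_S\log(1+\beta_S)$. For $0<R'<R$,
$$\Pr\{\hat W=W,\ \mathcal C(\mu)\le R'\}\to0\qquad(n\to\infty),$$
uniformly over the laws of $(W,\mu)$, the partitions, and the randomized decoders $\hat W(U)$.

*Proof.* Consider the centered Gaussian product densities whose variance on each class $S$ is some $v_S\in\{e^{j/n}:0\le j\le n^2R+1\}$. There are polynomially many. Let $\nu$ be their average.

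If $\mathcal C(\mu)\le R'$, one of them has $1+\beta_S\le v_S\le e^{1/n}(1+\beta_S)$ on every nonempty class. Hence
$$\log\frac{p(U|\mu)}{\nu(U)}\le nR'+O(\log n)+\sum_k\Big(\frac{|\mu_k+Z_k|^2}{v_{S_k}}-|Z_k|^2\Big).$$
Given $\mu$, the last sum has nonpositive mean and variance at most $n\sum_St_S(1+2\beta_S/v_S^2)\le2n$. By Chebyshev's inequality, the left side exceeds $n(R+R')/2$ with probability $O(1/n)$.

The probability that it does not exceed this value and $\hat W=W$ is at most
$$e^{n(R+R')/2}\,\mathbb E\int\nu(u)\Pr(\hat W=W\mid u,W)\,du\le e^{-n(R-R')/2}.\qquad\square$$

Let $\Psi(D,\varepsilon;T)$ denote $\Psi$ with both volumes restricted to $[0,T]^m$.

**Proposition 5.** For each $\gamma\in(0,1)$ there is $\delta>0$, depending only on $\gamma$ and the fading laws, with the following property. For all $\rho$ and $0<R'<R$, writing $x=e^{R'}/\rho$ and $\varepsilon=e^{-R'}$,
$$P^*(\rho,R)\ge(1-\gamma)^{m+2}x^m\inf_D\Psi(D,\varepsilon;\delta/x).$$

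*Proof.* Fix a code. Its time fractions, and its expected powers in each state divided by $\rho$, form a design $D$.

*Step 1: two cuts.* Condition on $H$. The destination never transmits, so Lemma 4 applies to $\mu^d_k=\sum_iH_{id}X_{ik}$.

Next consider the variables $H_{0j}X_{0k}+Z_{jk}$ for $j\in S_k\cup\{d\}$. By induction on time, they determine all relay inputs and all outputs. Projecting them onto the channel direction gives a sufficient statistic with signal
$$\mu^s_k=\Big(G_{0d}+\sum_{j\in S_k}G_{0j}\Big)^{1/2}X_{0k}.$$
So Lemma 4 also applies to $\mu^s$.

It follows that the error probability is at least $\Pr(E_s)+\Pr(E_d)-o_n(1)$, where $E_s,E_d$ are the disjoint events
$$E_s=\Big\{\mathcal C(\mu^s)\le R',\ G_{0d}+\sum_{j=1}^NG_{0j}\le\delta_0,\ G_{1d}>\delta_0\Big\},$$
$$E_d=\Big\{\mathcal C(\mu^d)\le R',\ \sum_{i=0}^NG_{id}\le\delta_0\Big\}.$$
Choose $\delta_0$ so small that $\Pr(G_{1d}>\delta_0)\ge1-\gamma$. Also require that, on each of the two balls above, the joint density of the $m$ coefficients be at least $1-\gamma$ times its value at zero.

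*Step 2: a concave function.* For $y=(y_S)\ge0$, let
$$q(y)=\inf\Big\{q>0:\sum_St_S\log(\varepsilon+y_S/q)\le0\Big\}.$$
This function is nondecreasing and homogeneous of degree one. Also, $q(y)\le1$ exactly when $\sum_St_S\log(\varepsilon+y_S)\le0$.

It is superadditive. If $q(y),q(y')>0$, then $(y+y')/(q(y)+q(y'))$ is a convex combination of $y/q(y)$ and $y'/q(y')$. Concavity of the logarithm gives $q(y+y')\ge q(y)+q(y')$. If one value is zero, monotonicity gives the same inequality. Hence $q$ is concave.

*Step 3: averaging.* All inputs are independent of $(H_{id})_{i=0}^N$. Write $H_{id}=\sqrt{xg_i}\,e^{\mathrm i\psi_i}$ and put
$$y_S(g)=\frac1{\rho nt_S}\sum_{k:S_k=S}\Big|\sum_{i\notin S}\sqrt{g_i}\,e^{\mathrm i\psi_i}X_{ik}\Big|^2 .$$
The event $E_d$ holds whenever $q(y(g))+x\|g\|_1/\delta_0\le1$.

A positive function $h$ that is homogeneous of degree one satisfies $\operatorname{vol}\{h\le1\}=\mathbb E\,h(\omega)^{-m}/m!$, where $\omega$ is uniform on the unit simplex. The density bound therefore gives
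$$\Pr(E_d)\ge\frac{(1-\gamma)c_dx^m}{m!}\,\mathbb E\big(q(y(\omega))+x/\delta_0\big)^{-m}.$$
Here the expectation is over $\omega$, the inputs, and independent uniform phases $\psi_i$.

The integrand is convex in $y$. Averaging $y_S(g)$ over inputs and phases gives $\bar y_S(g)=\sum_{i\notin S}p_{S,i}g_i$. By Jensen's inequality,
$$\Pr(E_d)\ge(1-\gamma)c_dx^m\operatorname{vol}\{g:q(\bar y(g))+x\|g\|_1/\delta_0\le1\}.$$
With $\delta=\gamma\delta_0/m$, this set contains the dilate by $1-\gamma$ of $\{g\in[0,\delta/x]^m:F^d(g)\le0\}$.

The same argument applies to $E_s$, since the source input is independent of $H$. No phases appear there, and the independent condition $G_{1d}>\delta_0$ costs one more factor $1-\gamma$. Add the two bounds and let $n\to\infty$. $\square$

In applications we choose $R'<R$ with $(e^{R'}-1)/(e^R-1)\to1$. This changes none of the asymptotic expressions, so from now on we write
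$$x=e^R/\rho,\qquad\varepsilon=e^{-R}.$$

## 4. The coding scheme

Given a design, let $Q=S$ with probability $t_S$. Given $Q=S$, take independent inputs $X_i\sim\mathcal{CN}(0,\rho p_{S,i})$. A listening relay $j$ uses the test channel $\hat Y_j=Y_j+\hat Z_j$ with independent $\hat Z_j\sim\mathcal{CN}(0,\Delta_j)$. For a transmitting relay, $\hat Y_j$ is constant.

For $A\subseteq[N]$ and $B=[N]\setminus A$, put
$$I_A=I(X_0,X_A;\hat Y_B,Y_d\mid X_B,Q)=\sum_St_SI_{A,S}.$$
The noisy network coding theorem [5, Theorem 1 and its Gaussian extension] says that, for fixed $H$, the rate $R$ is achievable if
$$R<I_A-I(Y_A;\hat Y_A\mid X_0,X_{[N]},\hat Y_B,Y_d,Q)\quad\text{for every }A.$$
Here the subtracted term is at most $\sum_{j\in A}\log(1+1/\Delta_j)$.

**Lemma 6.** If the design has total power below $1$ and each $\Delta_j$ depends only on $G_{0j}$, then
$$P^*\le\sum_A\Pr(O_A),\qquad O_A=\Big\{I_A-\sum_{j\in A}\log(1+1/\Delta_j)\le R\Big\}.$$

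*Proof.* This is the usual slow-fading application of [5], as in [7, 8]. In the random code of [5], relay $j$'s codebook distribution and encoder depend only on the law of $(Q,X_j,Y_j,\hat Y_j)$. That law is determined by its incoming coefficients. Only the decoder needs all of $H$.

Generate the schedule and all codebooks from a common seed independent of $H$. Fix the discretization, number of blocks and typicality tolerances so that decoding succeeds asymptotically for all $H\notin\bigcup_AO_A$, except on a set of arbitrarily small probability. Dominated convergence then bounds the error averaged over $H$ and the seed.

The empirical powers converge in $L^1$ to at most their nominal values. So the power constraint holds for a set of seeds of probability tending to one. Fix a seed in this set whose error is at most the average over the set. The resulting code is static. $\square$

Choosing the quantizer from the incoming channel is an idea used in [7]. Here two levels suffice. Fix $K>1$, let $\tau=1/\log(1/x)$, and set
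$$\Delta_j=\begin{cases}1/K,&G_{0j}\le\tau,\\ K,&G_{0j}>\tau.\end{cases}\tag{1}$$
A relay with a weak source link quantizes finely, and one with a strong source link quantizes coarsely. We let $K\to\infty$ after taking the limit in $(\rho,R)$.

Below, $C$ denotes constants that may depend on the design, $K$ and the fading laws, but not on $(\rho,R)$.

## 5. Proof of Theorem 1(a)

Put $\varepsilon_\infty=e^{-R_\infty}$. Then $x\to0$ and $\varepsilon\to\varepsilon_\infty$.

### 5.1 Lower bound

Take nearly minimizing designs in Proposition 5. Along a subsequence, all $t_S$ and all energies $t_Sp_{S,i}$ converge. Discarding the states with $t_S\to0$ gives a limit design $D$.

For fixed $g$, a discarded state contributes at most $t_S\log(1+\|g\|_1/t_S)$, which tends to zero. So for either cut, $\limsup F(g)$ is at most the value $F_\infty(g)$ given by $(D,\varepsilon_\infty)$.

On each ray from the origin, $F_\infty$ is either strictly increasing or constant and negative. Its zero set is therefore null. Since $\delta/x\to\infty$, Fatou's lemma followed by $\gamma\to0$ gives
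$$\liminf P^*/x^m\ge\kappa_N(\varepsilon_\infty).$$
This constant is positive, because Jensen's inequality gives $F^s,F^d\le\log(\varepsilon+\|g\|_1)$ for every design.

### 5.2 A dominating set

Write $t\{\cdot\}$ for the probability of a family of states, and define
$$\sigma(t)=\min_{\emptyset\ne J\subseteq[N]}\frac{\min\big(t\{S:S\cap J\ne\emptyset\},\ t\{S:J\not\subseteq S\}\big)}{|J|}.$$
This function is concave in $t$ and at most $1/N$. Put
$$z=\varepsilon+g_0,\qquad\ell_j=\log^+(g_j/z),\qquad\Phi_\varepsilon(g)=\log z+\sigma\sum_{j=1}^N\ell_j.$$
Since $N\sigma\le1$, the function $\Phi_\varepsilon$ is nondecreasing in $\varepsilon$.

For a cut $A$, use the coordinates
$$g_0=G_{0d}/x,\qquad g_i=G_{id}/x\ \ (i\in A),\qquad g_j=G_{0j}/x\ \ (j\in B).$$

**Lemma 7.** Suppose all powers of the design are positive and all $\Delta_j\le K$. Then $I_A-R$, $F^s$ and $F^d$ are all at least $\Phi_\varepsilon-C$. Every set $\{\Phi_\varepsilon\le C\}$ has finite volume if $\sigma>1/m$, or if $\sigma>0$ and $\varepsilon>0$.

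*Proof.* Degrade each observed output so that its noise variance is $1+K$. In state $S$, put
$$u=\frac{\rho p_{S,0}G_{0d}}{1+K},\qquad v=\frac{\rho p_{S,0}\sum_{j\in B\cap S}G_{0j}}{1+K},\qquad w=\frac{\rho\sum_{i\in A\setminus S}p_{S,i}G_{id}}{1+K}.$$
For the degraded outputs, the chain rule gives
$$I_{A,S}\ge I(X_A;Y_d\mid X_B)+I(X_0;\hat Y_B,Y_d\mid X_A,X_B)=\log\frac{(1+u+w)(1+u+v)}{1+u}.$$
With empty maxima equal to zero, this implies
$$I_{A,S}-R\ge\log z+\max_{j\in B\cap S}\ell_j+\max_{i\in A\setminus S}\ell_i-C.\tag{2}$$
We now average over states, refining the argument of [3]:
$$\sum_St_S\max_{j\in B\cap S}\ell_j=\int_0^\infty t\big\{S:S\cap\{j\in B:\ell_j>h\}\ne\emptyset\big\}\,dh\ge\sigma\sum_{j\in B}\ell_j.$$
The other maximum is treated in the same way. This proves the bound for $I_A-R$. The summands of $F^s$ and $F^d$ satisfy the lower bound (2) with $A=\emptyset$ and $A=[N]$ respectively, so their bounds follow too.

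On $\{\Phi_\varepsilon\le C\}$ we have
$$z\le e^C,\qquad\prod_{j=1}^N\max(1,g_j/z)\le(e^C/z)^{1/\sigma}.$$
If $\varepsilon,\sigma>0$, this set is bounded.

If $\sigma>1/m$, choose $1<\eta<m\sigma$. Since $\int_0^\infty\max(1,y)^{-\eta}dy<\infty$, Markov's inequality bounds the volume of the slice at $z$ by $Cz^{N-\eta/\sigma}$. This is integrable at zero. $\square$

The uniform schedule has $\sigma=(1-2^{-N})/N$. This exceeds $1/(N+1)$ exactly when $N\ge2$, which is why a single relay behaves differently.

### 5.3 Reduction to regular designs

Call a design *regular* if all its fractions and powers are positive, its total power is below $1$, and, when $\varepsilon_\infty=0$, it has $\sigma>1/m$.

Under the hypotheses of (a), the uniform schedule with small positive powers is a regular design $D_0$. Lemma 7 gives $\kappa_N(\varepsilon_\infty)\le\Psi(D_0,\varepsilon_\infty)<\infty$.

**Lemma 8.** The infimum defining $\kappa_N(\varepsilon_\infty)$ can be taken over regular designs.

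*Proof.* Let $\Psi(D,\varepsilon_\infty)<\infty$. We first show that $\sigma(t)\ge1/m$ if $\varepsilon_\infty=0$.

Suppose $f=t\{S:S\cap J\ne\emptyset\}<|J|/m$. For $Y\ge1$, consider the box
$$g_j\le hY^{1-f}\quad(j\in J),\qquad g_i\le hY^{-f}\quad(i\in\{0,\dots,N\}\setminus J).$$
On it, $F^s\le\log h+C$, because the terms in $\log Y$ cancel. So $F^s\le0$ there for a small fixed $h$. The box has volume $h^mY^{|J|-mf}\to\infty$, a contradiction. The other condition in $\sigma$ follows in the same way from $F^d$.

Now form $D_\lambda$ by mixing the fractions $t_S$ and the energies $t_Sp_{S,i}$ of $D$ and $D_0$, with weights $1-\lambda$ and $\lambda$. By concavity of $\sigma$, the design $D_\lambda$ is regular for $0<\lambda<1$.

For either cut, concavity of the logarithm gives $F_{D_\lambda}\ge(1-\lambda)F_D+\lambda F_{D_0}$. Hence $\{F_{D_\lambda}\le0\}$ lies in the finite-volume set $\{F_D\le0\}\cup\{F_{D_0}\le0\}$. A point with positive coordinates and $F_D>0$ is outside $\{F_{D_\lambda}\le0\}$ for small $\lambda$. The reverse Fatou lemma gives
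$$\limsup_{\lambda\to0}\Psi(D_\lambda,\varepsilon_\infty)\le\Psi(D,\varepsilon_\infty).\qquad\square$$

### 5.4 Upper bound

Fix a regular design and use rule (1). By Lemma 7, each $O_A$ eventually implies that its coordinates $g$ lie in the fixed finite-volume set
$$\mathcal U=\{\Phi_{\varepsilon_\infty/2}\le C\}.$$
The density of $g$ is at most $Cx^m$. We may therefore apply the reverse Fatou lemma to $\Pr(O_A)/x^m$. In the limits below, $F^s$ and $F^d$ are evaluated at $\varepsilon_\infty$.

*The source cut $A=\emptyset$.* For fixed $g$, eventually $xg_j\le\tau$ for every $j$, so every relay quantizes finely. Then $I_\emptyset-R\ge F^s(g/(1+1/K))$. Hence
$$\limsup\Pr(O_\emptyset)/x^m\le c_s(1+1/K)^m\operatorname{vol}\{F^s\le0\}.$$

*The destination cut $A=[N]$.* Here $I_A-R=F^d(g)$. The event that some relay quantizes finely is independent of $g$ and has probability $O(\tau)$. It contributes $O(\tau x^m)=o(x^m)$. Outside this event, the subtracted term in $O_A$ is at most $N/K$. Hence
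$$\limsup\Pr(O_{[N]})/x^m\le c_d\operatorname{vol}\{F^d\le N/K\}.$$

*All other cuts.* Choose $i\in A$ and $j\in B$. Fix $H_{ij}$ and a point $g$ with positive coordinates, and consider the state $S=\{j\}$.

If $H_{ij}\ne0$, that link alone gives
$$I_{A,S}-R\ge\log(G_{ij}/x)-C\to\infty.$$
The case $H_{ij}=0$ need only be considered when $R\to\infty$. The channel matrix from $\{0,i\}$ to $\{j,d\}$ is then triangular, and its determinant gives
$$I_{A,S}-R\ge R+\log(g_ig_j)-C\to\infty.$$
Every other state has $I_{A,S}-R\ge\log g_0-C$, by (2). Since $t_{\{j\}}>0$, we get $I_A-R\to\infty$, uniformly in the remaining coefficients. Dominated convergence gives $\Pr(O_A)=o(x^m)$.

Sum over the cuts and let $K\to\infty$. This gives $\limsup P^*/x^m\le\Psi(D,\varepsilon_\infty)$. Lemma 8 completes the proof of (a). $\square$

## 6. Proof of Theorem 1(b)

Put $L=\min(R,\log(1/x))$. Then $L\to\infty$ and $\varepsilon,x\le e^{-L}$.

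Let $t$ be the listening fraction, $a$ and $b$ the source powers in the two slots, and $p$ the relay power. Thus $ta+(1-t)(b+p)\le1$. Writing $y=g_1$,
$$F^s=t\log(\varepsilon+a(g_0+y))+(1-t)\log(\varepsilon+bg_0),$$
$$F^d=t\log(\varepsilon+ag_0)+(1-t)\log(\varepsilon+bg_0+py).$$

Both bounds use the substitution
$$y=e^{sL},\qquad g_0=u/y,\qquad dg_0\,dy=L\,du\,ds.$$
Suppose $a,b,p>0$ are fixed and $t/(1-t)=1+(\theta+o(1))/L$. For fixed $0<s<1$ and $u>0$ we have $\varepsilon y\to0$, so
$$F^s\to\tfrac12\big(\log(abu)+\theta s\big),\qquad F^d\to\tfrac12\big(\log(apu)-\theta s\big).\tag{3}$$
In the $(s,u)$ plane, these limits are nonpositive on sets of areas $\varphi(-\theta)/(ab)$ and $\varphi(\theta)/(ap)$. Cauchy–Schwarz and the inequality $a(b+p)\le1$, both of which can be tight, give
$$\inf_{\theta,\ a+b+p\le2}\Big(\frac{c_s\varphi(-\theta)}{ab}+\frac{c_d\varphi(\theta)}{ap}\Big)=\kappa_{\log}.\tag{4}$$

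### 6.1 Lower bound

Take nearly minimizing designs in Proposition 5. It suffices to consider subsequences on which $\Psi(D,\varepsilon;\delta/x)=O(L)$. We first show that $t=1/2+O(1/L)$.

For $g_0\le1\le y$ and $z=\varepsilon+g_0$, the power constraint gives
$$F^s\le t\log y+(1-t)\log z+\log6,\qquad F^d\le(1-t)\log y+t\log z+\log6.$$
Fix $M>0$ and suppose $|t-1/2|\ge M/L$. For large $L$, one of these two bounds is nonpositive throughout the region
$$e^{L/4}\le y\le e^{L/2},\qquad z\le e^{M/2}/(36y).$$
This region lies in $[0,\delta/x]^2$ and has area $(1-o(1))e^{M/2}L/144$. For large $M$, that contradicts $\Psi=O(L)$.

We may thus pass to a subsequence on which $t/(1-t)=1+(\theta+o(1))/L$ and $(a,b,p)$ converges to a limit with sum at most $2$. Replace the powers by constants slightly larger than their limits. Eventually this can only decrease the volumes.

Apply (3) and Fatou's lemma on $0<s<1$, and then let the constants decrease to their limits. By (4),
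$$\liminf\Psi(D,\varepsilon;\delta/x)/L\ge\kappa_{\log}.$$
Letting $\gamma\to0$ gives $\liminf P^*/(Lx^2)\ge\kappa_{\log}$.

### 6.2 Upper bound

Fix $\theta$ and positive $a,b,p$ with $a+b+p<2$. Set $t/(1-t)=1+\theta/L$ and use rule (1). The total power is eventually below $1$.

Each of the two events $O_A$ implies $F\le C$ for its own cut. Consequently,
$$z\le C,\qquad\text{and}\qquad z\le Cy^{-1+|\theta|/L}\ \text{ for }y\ge1.\tag{5}$$

The range $y\le1$ therefore contributes $O(x^2)$. So does the range $y\ge e^L$, where $g_0\le Ce^{-L}$:

- If $L=\log(1/x)$, then $G_{0d}\le Cx^2$, which has probability $O(x^2)$.
- If $L=R$, then $z\ge e^{-L}$, and (5) forces $y\le Ce^L$. The region has area $O(1)$.

On the remaining range $0<s<1$, (5) bounds $u$ by a constant. So the reverse Fatou lemma applies in the variables $(s,u)$. For fixed $s<1$ we have $xy\le x^{1-s}=o(\tau)$, and the fading densities converge to their values at zero.

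For the source cut, the same estimate shows that the relay eventually quantizes finely. By (3),
$$\limsup\frac{\Pr(O_\emptyset)}{Lx^2}\le(1+1/K)^2\,\frac{c_s\varphi(-\theta)}{ab}.$$

For the destination cut, fine quantization is an event independent of $g$, so it contributes $O(\tau Lx^2)$. Otherwise, $O_{\{1\}}$ implies $F^d\le1/K$. By (3),
$$\limsup\frac{\Pr(O_{\{1\}})}{Lx^2}\le e^{2/K}\,\frac{c_d\varphi(\theta)}{ap}.$$
Let $K\to\infty$ and apply (4). $\square$

## 7. The remaining statements

### 7.1 The full-duplex lower bound

Section 3 applies to full-duplex relays, with a single state in which every relay both listens and transmits. With powers $p_0,\dots,p_N$, the two regions are the simplices
$$p_0\|g\|_1\le1-\varepsilon,\qquad\sum_ip_ig_i\le1-\varepsilon.$$
Divide the coordinates by $1-\varepsilon$. The truncation level becomes $\delta\rho/(e^R-1)\to\infty$. Compactness of the powers and Fatou's lemma give the lower bound
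$$(1-o(1))\Big(\frac{e^R-1}\rho\Big)^m\frac1{m!}\inf_{\sum p_i\le1}\Big(\frac{c_s}{p_0^m}+\frac{c_d}{\prod_ip_i}\Big).$$
Equal relay powers are optimal by AM–GM, so the constant is $\kappa^\circ$. Full-duplex relays can simulate half-duplex relays, so this bound holds for every half-duplex protocol too.

### 7.2 Proof of Theorem 1(c)

Only the upper bound remains. We use bursts, as in [10].

Let $a$ attain $\kappa^\circ$ and put $p=(1-a)/N$. For half the time, let all relays listen while the source uses power $2a$. For the other half, let the source be silent while each relay uses power $2p$.

At $\varepsilon=e^{-R_0}$, the conditions $F^s\le0$ and $F^d\le0$ imply, respectively,
$$a\|g\|_1\le\sinh R_0,\qquad ag_0+p\sum_{i\ge1}g_i\le\sinh R_0.$$
Thus $\kappa_N(e^{-R_0})\le\kappa^\circ\sinh^mR_0$.

Now transmit during only a fraction $R/R_0$ of the time, at rate $R_0$ and power $\rho R_0/R\to\infty$. Part (a) gives
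$$\limsup\frac{P^*}{(R/\rho)^m}\le\kappa^\circ\Big(\frac{e^{R_0}\sinh R_0}{R_0}\Big)^m.$$
Let $R_0\to0$. $\square$

### 7.3 Proof of Theorem 2

The lower bound is in Section 7.1, and the case $R_\infty=0$ follows from Theorem 1(c). Assume $R_\infty>0$. Use source power $a$ and relay powers $p$, with $a+Np<1$.

*Full duplex.* Use the single state of Section 7.1. Inequality (2) holds with maxima over all of $B$ and $A$. So Lemma 7 holds with $\sigma=1/N>1/m$. Section 5.4 then applies, with this single state in place of $\{j\}$. It gives the volumes of the two simplices above. Optimize over $a$ and $p$.

*Half duplex with bounded $R$.* Use the uniform schedule during a fraction $\lambda$ of the time. During the rest, relay $j$ listens if $G_{0j}\le\tau$ and transmits otherwise. Use the quantizers (1).

The relays announce these $N$ binary choices to each other in a preamble of growing length $o(n)$. Its error probability vanishes, since the relay-to-relay gains are nonzero. Each relay then knows the law of its own observations, so the proof of Lemma 6 applies.

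We have $I_A\ge\lambda I_A^{\rm unif}$, where $I_A^{\rm unif}$ is the value for the uniform schedule. Since $R$ is bounded, $O_A$ implies $I_A^{\rm unif}\le R+C$. The domination in Section 5.4 therefore still holds, and the intermediate cuts remain negligible.

For the source cut at fixed $g$, all relays eventually choose to listen. Then
$$I_\emptyset\ge(1-\lambda)\log\Big(1+\frac{e^Ra\|g\|_1}{1+1/K}\Big).$$
For the destination cut, all relays choose to transmit, except on an event independent of $g$ with probability $O(\tau)$. Then the subtracted term is at most $N/K$, and
$$I_{[N]}\ge(1-\lambda)\log\Big(1+e^R\big(ag_0+p\sum_{i\ge1}g_i\big)\Big).$$
Letting $K\to\infty$ and $\lambda\to0$ recovers the same two simplices. $\square$

### 7.4 Proof of Corollary 3

In the notation of Section 6, let $D_s$ be the design
$$t=t_0,\qquad a=\alpha_0+\frac st,\qquad b=\alpha_0-\frac s{1-t},\qquad p=\alpha_1.$$
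Neither node's average power depends on $s$. Rescaling the two integrals that give the DoQF gain in [1, Section III-D] shows that
$$\xi_{\rm DoQF}=e^{2R}\Psi(D_0,e^{-R}).$$

At $s=0$ and for $g_0,y>0$,
$$\partial_sF^s=\frac{g_0+y}{\varepsilon+\alpha_0(g_0+y)}-\frac{g_0}{\varepsilon+\alpha_0g_0}>0,$$
$$\partial_sF^d=\frac{g_0}{\varepsilon+\alpha_0g_0}-\frac{g_0}{\varepsilon+\alpha_0g_0+\alpha_1y}>0.$$
For either cut and each direction $\omega$ in the closed unit simplex, let $h(\omega,s)$ solve $F(h\omega)=0$. The radial derivative of $F$ is positive. By the implicit function theorem, $h$ is continuously differentiable, and $\partial_sh(\omega,0)<0$ for interior $\omega$.

Each area equals $\mathbb E\,h(\omega,s)^2/2$, so both have strictly negative derivative at $s=0$. Choose a small $s>0$, and reduce all powers slightly while keeping the strict improvement. Section 5.4 gives the required codes.

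With one relay, time can be reordered so that all listening instants come first. This preserves causality, because the source receives nothing. The protocol then has the two-slot form of [1].

Finally, the minimum DoQF gain is attained at interior parameters [1, Section III-E]. Applying the argument there proves the last assertion. $\square$

## 8. Scope

The schemes use joint decoding, and no claim is made about their complexity. The constant $\kappa_N$ is a finite-dimensional optimization rather than a closed form. The exact constant for channel-dependent half-duplex schedules as $R\to\infty$ is not determined here.
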